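\documentclass[a4paper,twocolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{RELATIVISTIC POSITIONING AND GRAVIMETRY: NINE EMITTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Key words:} emission coordinates, positioning system, bifurcation problem, caustics, gravimetry.

\begin{abstract}
Four clocks broadcasting their proper times define emission coordinates only locally. We prove that, in every smooth four-dimensional spacetime, almost every constellation of nine freely falling clocks locates without ambiguity every event that receives it, and provides emission coordinates around that event. Caustics and multiple images are allowed. Only signals that have crossed a point focus are discarded. In a globally hyperbolic spacetime, the set of first-arrival readings of the nine clocks in a bounded region also determines that region and its conformal metric. In a connected vacuum region crossed by an emitter, it determines the metric itself. The number nine is optimal for positioning and for the conformal metric: an open set of constellations of eight clocks is ambiguous, and no constellation of eight determines the conformal metric.
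\end{abstract}

\section{Introduction}

A navigator who measures the altitudes of two stars obtains two circles on the globe. They meet in two points, and a third sight decides between them. He knows how many sights to take because he knows the shape of the Earth. The user of a relativistic positioning system has a harder task, since the shape of his spacetime is one of the unknowns.

Such a system consists of four clocks whose broadcast proper times serve as coordinates \citep{coll,rovelli,blag,pozo}. Pascual-S\'anchez, San Miguel and Vicente \citep{source} single out the causal class of these emission coordinates, among the 199 Lorentzian ones \citep{classes}, as the one that gives generic, gravity free and immediate positioning. That statement is local. The Jacobian of the four times can vanish, and even in Minkowski spacetime two events can receive the same four times. This is the bifurcation problem \citep{bif}. The recovery of the four-dimensional metric from the readings is left open in \citep{source}.

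For the first problem, the strongest uniqueness results that we know concern fixed satellite positions in flat space. In three spatial dimensions, Boutin and Kemper \citep{bk} prove that five non-coplanar satellites locate almost every user, and that almost every configuration of eight locates every user. In weakly curved spacetimes there are numerical location algorithms \citep{feng}.

For the second problem, Tarantola et al.\ \citep{taran} propose to fit the metric to the data of redundant clocks. A uniqueness theorem is due to Kurylev, Lassas and Uhlmann \citep{klu}: the earliest light from the events of a region determines its conformal metric, if it is observed on an open set of known conformal structure. After time reversal, their data correspond to a three-parameter continuum of emitters.

We show that nine emitters solve both problems, whatever the gravitational field (Theorems \ref{th:pos}, \ref{th:complete} and \ref{th:grav}), and that eight do not (Theorems \ref{th:eight} and \ref{th:nograv}). The two counts behind this number are classical. One is Whitney's $2\cdot4+1$ \citep{whitney}. The other is that nine points determine a quadric; in \citep{churilov}, nine directions are used to measure the light cone at one event in given coordinates. The work here is to make these counts valid for a fixed constellation, globally and across caustics, where the emission times are not differentiable. We begin with the necessary definitions and geometrical tools.

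\section{Constellations and signals}

A spacetime $(M,g)$ is a smooth, connected, time-oriented Lorentzian 4-manifold of signature $(+,-,-,-)$. We use standard causality theory \citep{oneill}, and write $\le$ and $\ll$ for the causal and chronological relations. Lipschitz conditions refer to an auxiliary Riemannian metric.

\subsection{Families of emitters}

An {\sl emitter} is a smooth future-directed timelike curve $\gamma$, parametrized by proper time on an open interval. A family of emitters $\gamma_\lambda$, labelled by a finite-dimensional manifold $\Lambda$, is {\sl ample} if $(\lambda,s)\mapsto\gamma_\lambda(s)$ is a smooth submersion from an open subset of $\Lambda\times\mathbb R$ to $M$.

The freely falling emitters, labelled by their position and velocity at $s=0$, form an ample family. So does a congruence filling an arbitrarily thin tube, and so does any open part of an ample family.

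Fix ample families $\Lambda_1,\dots,\Lambda_N$. A {\sl constellation} is a choice of one emitter $\gamma_A$ from each. ``Almost every'' refers to Lebesgue measure in the charts of $\prod_A\Lambda_A$.

\subsection{Signals}

A {\sl signal} from $x$ to $p$ is a geodesic $c(t)=\exp_p(tk)$, $0\le t\le1$, with $c(1)=x$ and $k$ past-directed null or zero. We write $\ell=-\dot c$. The signal is {\sl regular} if $k\ne0$ and $d\exp_p$ is invertible at $k$, that is, if its endpoints are not conjugate. Otherwise it is {\sl singular}.

A signal is {\sl admissible} if $d\exp_p$ has rank at least three at $tk$ for $0<t<1$. This excludes only those signals for which a thin beam converging on $p$ has already been focused in both transverse directions at once. Some such restriction is needed. In the Einstein static universe all rays through an event meet again at a later one, which therefore receives every reading that the first receives.

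Two events $p\ne q$ form an {\sl ambiguous pair} if, for every $A$, some event of $\gamma_A$ sends admissible signals to both.

\subsection{Emission coordinates}

Near a regular signal, the equation $\exp_pk=x$ has a smooth solution $k(p,x)$. It defines a branch $\Omega(p,x)=\frac12g(k,k)$ of the world function, and countably many branches cover all regular signals. On a signal,
\begin{equation}\label{eq:world}
\Omega=0,\qquad d_p\Omega=\ell_p^\flat,\qquad d_x\Omega=-\ell_x^\flat .
\end{equation}
If an emitter passes through $x$ with velocity $u$, then $g(\ell_x,u)>0$. So $\Omega(p,\gamma(\tau))=0$ defines a smooth emission time $\tau$ near $p$, with
\begin{equation}\label{eq:dtau}
d\tau=\ell_p^\flat/g(\ell_x,u).
\end{equation}
Four such functions with independent differentials are {\sl emission coordinates}. Two independent null covectors span a timelike plane, so the causal class of these coordinates is $\{{\rm ssss,SSSSSS},llll\}$, the one singled out in \citep{source}.

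\section{Exceptional signals}

\subsection{Thin sets}

A typical worldline misses a given 2-surface. We need a version of this fact with parameters. Let $P$ be a manifold. A set $E\subset P\times M$ is {\sl thin over $P$} if there are countably many smooth maps $F_j$, from open subsets of $P\times\mathbb R^2$ to $M$, such that every element of $E$ has the form $(y,F_j(y,z))$. Countable unions of thin sets are thin, and so are their pull-backs by smooth maps $P'\to P$. Put $E_y=\{x:(y,x)\in E\}$.

\begin{lemma}\label{le:count}
Let $E$ be thin over $P$, and let $d=\dim P$. For almost every constellation, the set of $y$ such that all $N$ emitters meet $E_y$ is covered by countably many smooth images of $(d-N)$-manifolds. It is empty if $N>d$.
\end{lemma}

\begin{proof}
Fix $j_1,\dots,j_N$ and consider the equations
\[
\gamma_{\lambda_A}(s_A)=F_{j_A}(y,z_A),\qquad A=1,\dots,N .
\]
By ampleness, these are $4N$ independent conditions on the variables $y,z_A,\lambda_A,s_A$. Their solutions form a manifold of dimension $d-N+\sum_A\dim\Lambda_A$. By Sard's theorem, almost every constellation is a regular value of its projection to $\prod_A\Lambda_A$. The fibre over a regular value is a manifold of dimension $d-N$, and is empty if $N>d$. There are only countably many choices of the $j_A$.
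\end{proof}

\subsection{Caustics and intersections of cones}

\begin{lemma}\label{le:thin}
In every spacetime the following sets are thin.

(a) Over $M$: the pairs $(p,x)$ such that $x$ sends a singular signal to $p$.

(b) Over $M\times M$: the triples $(p,q,x)$ such that $x$ sends regular signals to $p$ and to $q$ with different directions at $x$. Here $p=q$ is allowed.

(c) Over $M\times M$: the triples $(p,q,x)$ such that $p$ is an interior point of an admissible signal from $x$ to $q$.

(d) Over the 7-dimensional bundle of auxiliary unit vectors $v\in T_pM$: the triples $(p,v,x)$ such that $x$ sends to $p$ a signal with $g(k,v)=0$.
\end{lemma}

\begin{proof}
Suppose that $x$ is a smooth function of $y\in P$ and of $m$ further variables. Suppose also that these are subject to $m-2$ smooth equations whose differentials in the further variables are independent. By the implicit function theorem and second countability, the resulting set of pairs $(y,x)$ is thin. We apply this in each case.

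(a) The set $x=p$ is thin. For $k\ne0$ on the three-dimensional null cone, let $\Delta(p,k)=\det (d\exp_p)_k$ in local charts. We first show that $\Delta$ vanishes to finite order in the radial direction, as it does in Riemannian geometry \citep{warner}.

Let $J(t)w$ be the Jacobi field along $c$ with initial value $0$ and initial derivative $w$, so that $(d\exp_p)_{tk}=J(t)/t$. Take $w\in\ker J(1)$ and put $Y=Jw$. Conservation of the Wronskian shows that $Y'(1)$ is orthogonal to ${\rm im}\,J(1)$, a space which contains $\dot c(1)$.

Suppose that $Y'(1)\in{\rm im}\,J(1)$. Then it is orthogonal to itself and to the null vector $\dot c(1)$, so $Y'(1)=a\dot c(1)$ for some $a$. Hence $Y=a(t-1)\dot c$, and $Y(0)=0$ forces $a=0$ and $w=0$. Thus $J'(1)$ maps $\ker J(1)$ isomorphically onto a complement of ${\rm im}\,J(1)$. It follows that $\det J(t)$ vanishes at $t=1$ to order exactly $\dim\ker J(1)$.

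Let $R=k^a\partial/\partial k^a$. Every singular signal with $k\ne0$ therefore satisfies $R^j\Delta=0$ and $R^{j+1}\Delta\ne0$ for some $j\ge0$. This is one nondegenerate equation in three variables.

(b) The variable is $x$, and the equations are $\Omega_1(p,x)=\Omega_2(q,x)=0$ for two branches. They are independent by (\ref{eq:world}).

(c) We have $p=\exp_qw$ and $x=\exp_q(rw)$, where $d\exp_q$ has rank at least three at $w$. Hence three of the coordinates $\zeta^i$ of a chart at $p$ give independent equations $\zeta^i(\exp_qw)=\zeta^i(p)$ in the five variables $(w,r)\in T_qM\times\mathbb R$.

(d) The equations $g(k,k)=g(k,v)=0$ in $k\in T_pM$ are independent unless $k$ is a multiple of $v$. In that case $x=\exp_p(rv)$ depends on the single variable $r$.
\end{proof}

\section{Relativistic positioning}

\subsection{Positioning with nine emitters}

\begin{theorem}\label{th:pos}
In any spacetime, almost every constellation of $N$ emitters has the following properties.

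(i) If $N\ge9$, there are no ambiguous pairs. If $N=8$, there are at most countably many. If $N<8$, they form a set of Hausdorff dimension at most $8-N$.

(ii) If $N\ge8$ and one signal from each emitter is chosen at any event $p$, then four of these signals are regular and define emission coordinates around $p$.
\end{theorem}

\begin{proof}
(i) Let $x$ send admissible signals to $p\ne q$. If one of them is singular, we are in case (a) of Lemma \ref{le:thin}, for $p$ or for $q$. If both are regular and leave $x$ in different directions, we are in case (b). Otherwise one signal is a proper initial part of the other, and we are in case (c), possibly with $p$ and $q$ exchanged. So these triples $(p,q,x)$ form a thin set over $M\times M$. Apply Lemma \ref{le:count} with $d=8$.

(ii) Apply Lemma \ref{le:count} with $d=7$ to the union of (a) and (d). For every $(p,v)$, some emitter then sends to $p$ only regular signals with $g(k,v)\neq0$. Hence the covectors (\ref{eq:dtau}) of the chosen regular signals have no common kernel, and four of them form a basis.
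\end{proof}

In particular, almost every constellation of five emitters locates almost every event that receives it. No causality condition or field equation has been used.

Symmetry saves one emitter. If the emitters are orbits of a complete timelike Killing field, its flow turns one ambiguous pair into uncountably many. By (i), {\sl almost every constellation of eight stationary emitters in a stationary spacetime is unambiguous.} The eight-satellite theorem of \citep{bk} is the flat case.

\subsection{Ambiguity with eight emitters}

\begin{theorem}\label{th:eight}
In any spacetime and for any $N\le8$, there is a nonempty open set of constellations of $N$ freely falling emitters, each of which has an ambiguous pair.
\end{theorem}

\begin{proof}
It suffices to treat $N=8$. We work in a convex normal neighbourhood, where all nontrivial signals are regular and admissible. Take $p$ and $q$ on two different future rays from an event $x_0$. Near $x_0$, the past cones of $p$ and $q$ meet transversally in a 2-surface $S$.

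Let $\ell$ and $\ell'$ be the tangents of the signals from $x\in S$ to $p$ and $q$. Since $g(\ell_x,\ell'_x)\ne0$, the surface $S$ is transverse to the generators of both cones. So, as $x$ ranges over $S$, the directions of $\ell_p$ fill an open set of null directions, and they span $T_pM$. Likewise the $\ell'_q$ span $T_qM$.

For the emitter through $x$ with velocity $u$, the differential of $\tau(p)-\tau(q)$ with respect to $(p,q)$ is
\begin{equation}\label{eq:pair}
\left(\frac{\ell_p^\flat}{g(\ell_x,u)},\;-\frac{\ell_q'^{\,\flat}}{g(\ell'_x,u)}\right).
\end{equation}
The ratio of the two denominators varies with $u$. The span of the covectors (\ref{eq:pair}) therefore contains every $(\ell_p^\flat,0)$ and every $(0,\ell_q'^{\,\flat})$, so it has dimension eight.

Choose eight emitters whose covectors form a basis. The eight equations $\tau^A(p)=\tau^A(q)$ then have a nondegenerate solution with $p\ne q$. By the implicit function theorem, this solution persists for all nearby constellations.
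\end{proof}

\subsection{First arrivals}

From now on $(M,g)$ is globally hyperbolic. A user who sees several images of an emitter $\gamma:I\to M$ can keep the most recent reading,
\[
\tau(p)=\sup\{s\in I:\gamma(s)\le p\},
\]
where $\sup\emptyset=-\infty$. The {\sl domain} of the emitter is $D_\gamma=\tau^{-1}(I)$. Since $\le$ is closed,
\begin{equation}\label{eq:level}
\{\tau\ge s\}=J^+(\gamma(s)),\qquad s\in I .
\end{equation}
The set $\{\tau>s\}$ is the union of the open sets $I^+(\gamma(s'))$ with $s'>s$. So $D_\gamma$ is open and $\tau$ is continuous on it. Also, $\tau$ never decreases along future causal curves, and $\tau(\gamma(s))=s$.

For $p\in D_\gamma$, the event $x=\gamma(\tau(p))$ lies in $J^-(p)\setminus I^-(p)$. It therefore sends at least one signal to $p$. These signals are the {\sl first arrivals}, and $\tau$ is constant along them. They are achronal, so they have no interior conjugate point and are admissible. The signals in Theorem \ref{th:eight} are first arrivals if the construction is made inside a causally convex part of the normal neighbourhood.

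We call $p$ {\sl simple} for $\gamma$ if it has exactly one first arrival and this signal is regular.

\begin{lemma}\label{le:first}
The simple events form an open set, on which $\tau$ is smooth and satisfies (\ref{eq:dtau}). The rest of $D_\gamma$ is covered by countably many smooth images of open subsets of $\mathbb R^3$. The function $\tau$ is locally Lipschitz on all of $D_\gamma$.
\end{lemma}

\begin{proof}
As $p$ ranges over a compact subset of $D_\gamma$, its first arrivals stay in a compact subset of $M$. Their vectors $k$ are bounded, since otherwise a limit geodesic would be inextendible and imprisoned in that subset. Hence the first arrivals at events tending to a simple event converge to its unique first arrival. They are eventually given by a single branch $k(p,x)$, which proves the first assertion.

Two different signals from $x$ to $p$ have different directions at both ends, because there are no closed causal curves. Apply Lemma \ref{le:thin} with time reversed, using (a) and the diagonal of (b). The pairs $(x,p)$ joined by a singular signal or by two signals form a thin set over the variable $x$. Substituting $x=\gamma(s)$ gives the second assertion.

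Now let $p\notin\gamma$ lie in a compact coordinate ball in $D_\gamma$, and take a first arrival at $p$. The right side of (\ref{eq:dtau}) does not depend on the scale of $\ell$. By the compactness above, its norm is less than a constant $C$ independent of $p$.

Parametrize the signal from $x$ at $t=0$ to $p$ at $t=1$. Given $w\ne0$, put $a=-C|w|$. Vary the signal through curves from $\gamma(\tau(p)+a\delta)$ to $p+\delta w$, with variation field $(1-t)au+tw$, where $u$ and $w$ are transported parallelly. At $\delta=0$ the derivative of the squared norm of the tangent is, for every $t$,
\[
2\,[\,g(\ell_p,w)-a\,g(\ell_x,u)\,]>0 .
\]
The varied curves are thus timelike for small $\delta>0$, and so $\tau(p+\delta w)\ge\tau(p)-C|w|\delta$. Since $\tau$ is continuous, it follows that $|\tau(p)-\tau(q)|\le C|p-q|$ whenever the segment $pq$ misses $\gamma$. Such pairs are dense, so the bound holds throughout the ball.
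\end{proof}

\section{Gravimetry and positioning}

\subsection{Complete constellations}

Put $D=\bigcap_AD_{\gamma_A}$ and $\Theta=(\tau^1,\dots,\tau^N):D\to\mathbb R^N$. At an event which is simple for all emitters, the contravariant metric $g^{-1}$ solves the linear system
\begin{equation}\label{eq:quadric}
h(d\tau^A,d\tau^A)=0,\qquad A=1,\dots,N,
\end{equation}
for a symmetric contravariant tensor $h$. We call a constellation {\sl complete} if it has three properties.

\smallskip
\noindent(P1) $\Theta$ is injective on $D$ and bi-Lipschitz on compact subsets.

\noindent(P2) Every event of $D$ is simple for four emitters whose times are coordinates around it.

\noindent(P3) On an open dense subset of $D$, the events are simple for all emitters and the only solutions of (\ref{eq:quadric}) are the multiples of $g^{-1}$.

\begin{theorem}\label{th:complete}
In any globally hyperbolic spacetime, almost every constellation of nine emitters is complete.
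\end{theorem}

\begin{proof}
For (P2), repeat the proof of Theorem \ref{th:pos}(ii), adding the diagonal $p=q$ of case (b) to the thin set. For each $(p,v)$ with $p\in D$, there is then an emitter for which $p$ is simple and $d\tau^A(v)\ne0$.

In (P1), injectivity follows from Theorem \ref{th:pos}(i), and the upper Lipschitz bound from Lemma \ref{le:first}. If the lower bound failed on a compact set, there would be convergent sequences $p_i\ne q_i$ with $|\Theta(p_i)-\Theta(q_i)|/{\rm dist}(p_i,q_i)\to0$. By injectivity their limits would coincide, contradicting (P2) at the limit.

For (P3), fix $p\in M$. By Lemma \ref{le:count} with $P$ a point and $N=1$, almost every emitter whose domain contains $p$ has $p$ as a simple event. The condition on (\ref{eq:quadric}) then says that the nine tensors $k_A\otimes k_A$ are independent.

A quadratic form vanishing on the null cone is a multiple of $g$. So the tensors $k\otimes k$ with $k$ null span a space of dimension nine. The dependent 9-tuples therefore form a proper analytic subset of the ninth power of the past null cone. This power is connected, so the subset has measure zero.

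Now consider
\[
Y_A=\{(k,\lambda,s):\exp_pk=\gamma_\lambda(s)\},
\]
with $k$ past null and $\lambda\in\Lambda_A$. By ampleness, $Y_A$ is a manifold of the same dimension as $\Lambda_A$, and its projection to the cone is a submersion. The dependent tuples thus pull back to a set of measure zero in $\prod_AY_A$. The image of this set in $\prod_A\Lambda_A$ has measure zero, because the dimensions agree.

Let $p$ range over a countable dense subset of $M$. For almost every constellation, the condition in (P3) holds at all those $p$ which lie in $D$. It is an open condition, so (P3) follows.
\end{proof}

\subsection{The metric from nine readings}

At the events described in (P3) the conformal metric is explicit. Relabel the emitters so that $\tau^1,\dots,\tau^4$ are coordinates. The diagonal components $g^{AA}$ vanish, and the other six satisfy
\[
\sum_{A<B\le4}g^{AB}\,\frac{\partial\tau^j}{\partial\tau^A}\frac{\partial\tau^j}{\partial\tau^B}=0,\qquad j=5,\dots,9 .
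\]
This $5\times6$ system has rank five, so the $g^{AB}$ are proportional to its signed maximal minors.

We now prove the global statement. The only datum is the subset $\Theta(W)$ of $\mathbb R^9$ formed by the readings in a region $W$. The manifold $W$, the trajectories of the emitters and the metric near them are not given.

\begin{theorem}\label{th:grav}
Let $(M,g)$ be globally hyperbolic with a complete constellation of nine emitters, and let $W$ be open with compact closure in $D$. Let $(M',g')$ be any globally hyperbolic spacetime with nine emitters, and let $W'\subset D'$ be an open set on which $\Theta'$ is injective. Suppose that $\Theta'(W')=\Theta(W)$.

(i) The map $\Psi=\Theta^{-1}\circ\Theta':W'\to W$ is a smooth conformal diffeomorphism.

(ii) Suppose also that $W$ is connected, that the metrics satisfy the vacuum Einstein equations on $W$ and $W'$ with any cosmological constants, that $\gamma_1$ meets $W$, and that $\gamma_1$ and $\gamma'_1$ are geodesics. Then $\Psi$ is an isometry.
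\end{theorem}

We use the theorem of Hawking, King, McCarthy and Malament \citep{hkm,malament}: {\sl a bijection between past and future distinguishing four-dimensional spacetimes which preserves $\ll$ in both directions is a smooth conformal diffeomorphism.} It applies to the components of $W$ and $W'$, which are strongly causal.

\begin{proof}
By (P1) and Lemma \ref{le:first}, $\Psi$ is a locally Lipschitz bijection. By invariance of domain it is a homeomorphism. It satisfies $\tau'^A=\tau^A\circ\Psi$.

{\it Step 1: the simple events.} Let $U'\subset W'$ be the open dense set of events which are simple for all the primed emitters. By (P2), $\Psi$ is smooth on $U'$. Since $\Psi$ is injective, the constant rank theorem shows that it has rank four on an open dense subset of $U'$.

On that subset $\Psi_*g'^{-1}$ solves (\ref{eq:quadric}). By (P3), $\Psi^*g=fg'$ on a dense subset of $U'$, and $f>0$ there because the signatures agree. By continuity, $\Psi^*g=fg'$ on all of $U'$, with $f\ge0$.

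Suppose that $f(p')=0$. The image of $d\Psi$ at $p'$ is then totally null, so its kernel has dimension at least three. Each $\tau^A$ is locally Lipschitz, so each $d\tau'^A$ vanishes on this kernel. The nine covectors $d\tau'^A$ are therefore proportional, and the nine first arrivals at $p'$ share a final segment. On this segment $\Theta'$ is constant, contrary to its injectivity.

Thus $\Psi$ is a conformal diffeomorphism from $U'$ onto its image. It preserves time orientation, because $\tau'^1$ increases strictly along future timelike curves in $U'$, while $\tau^1$ cannot increase along past ones.

{\it Step 2: crossing the caustics.} Let $F:V\to\hat V$ denote either $\Psi$ or $\Psi^{-1}$. It is a homeomorphism which is smooth, conformal and time-orientation preserving outside a relatively closed set $\Sigma$. By Lemma \ref{le:first} and the Lipschitz property of $\Psi$, in both cases $\Sigma$ is covered by countably many Lipschitz images of bounded subsets of $\mathbb R^3$.

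Let $p\ll q$ in $V$. A smooth timelike curve joining them is embedded. So it is the line $z=0$ of a flow box $(t,z)\in[0,1]\times B^3$ in $V$ whose $t$-lines are future timelike. By the area formula, a Lipschitz map from a bounded subset of $\mathbb R^3$ to $\mathbb R^3$ has finite fibres over almost every point. Apply this to the $z$-components of the maps covering $\Sigma$. Almost every $t$-line then meets $\Sigma$ in a countable set.

Let $\beta$ be the image of such a line under $F$. Call $t$ good if, near $t$, the curve $\beta$ is nondecreasing for the relation $\le$ of the ambient spacetime. Every parameter outside $\Sigma$ is good, so the other parameters form a closed countable set. This set has no isolated point, because $\le$ is transitive and closed. By Baire's theorem it is empty. Since every event has arbitrarily small causally convex neighbourhoods, $\beta(0)\le\beta(1)$ holds within $\hat V$.

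Hence the pairs $(\tilde p,\tilde q)$ with $F(\tilde p)\le F(\tilde q)$ in $\hat V$ are dense among the chronologically related pairs of $V$. Given $p\ll q$, the conditions
\[
\tilde p\ll\tilde q,\qquad F(p)\ll F(\tilde p),\qquad F(\tilde q)\ll F(q)
\]
define a nonempty open set of pairs. It contains one with $F(\tilde p)\le F(\tilde q)$, and so $F(p)\ll F(q)$ in $\hat V$. The theorem quoted above now gives (i).

{\it Step 3: the conformal factor.} An event of $D$ lies on $\gamma_1$ exactly when no past causal segment issuing from it has $\tau^1$ constant. Indeed, off $\gamma_1$ a first arrival is such a segment, while on $\gamma_1$ such a segment would produce a closed causal curve by (\ref{eq:level}). This criterion is local and conformally invariant. Therefore $\Psi(\gamma'_1(s))=\gamma_1(s)$ whenever $\gamma_1(s)\in W$.

Identify $W'$ with $W$ and write $g'=\sigma^{-2}g$ with $\sigma>0$. Along $\gamma_1$ we have $\sigma=1$, since $s$ is proper time for both metrics. There the two accelerations differ by the gradient of $\sigma$, so also $d\sigma=0$.

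Both metrics are Einstein, so the transformation law of the Ricci tensor gives Brinkmann's equation \citep{brink}. Together with its divergence, it reads
\[
\nabla_a\nabla_b\sigma=\rho\,g_{ab},\qquad 3\nabla_b\rho=-R_b{}^a\nabla_a\sigma ,
\]
for some function $\rho$. Along any curve, this is a homogeneous linear system for $(d\sigma,\rho)$. On $\gamma_1$ we have $d\sigma=0$ and $\rho=d^2\sigma/ds^2=0$. So both vanish on the connected set $W$, and $\sigma\equiv1$.
\end{proof}

Theorem \ref{th:complete} and part (i) do not use that the parameter of an emitter is its proper time. After time reversal, they replace the open set of observers of \citep{klu}, in dimension four, by almost any nine of its worldlines. The use of arrival times as local charts, and the recovery of the scale in vacuum from the metric on an open set, already appear in that work.

\subsection{The case of eight emitters}

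\begin{theorem}\label{th:nograv}
Let $(M,g)$ be globally hyperbolic with any $N\le8$ emitters, and let $W\neq\emptyset$ be open with compact closure in $D$. There are globally hyperbolic metrics $\tilde g$, arbitrarily $C^1$-close to $g$, such that:

(i) $\tilde g=g$ outside a compact subset of $W$ which no emitter meets;

(ii) all the functions $\tau^A$ are the same for $\tilde g$ and $g$;

(iii) no diffeomorphism from $(W,\tilde g)$ to $(W,g)$ is conformal.
\end{theorem}

\begin{proof}
By Lemma \ref{le:first}, there is an open ball $B\subset W$ of events simple for all emitters on which (\ref{eq:quadric}) has constant rank. Its solutions form a vector bundle of rank at least $10-8=2$. Choose a section $h$ which is not proportional to $g^{-1}$ at some $p_0\in B$. There is then a null covector $\xi$ at $p_0$ with $H=h(\xi,\xi)\ne0$.

Take a function $\varphi$ with $d\varphi(p_0)=\xi$, and $\chi\in C_c^\infty(B)$ with $\chi(p_0)=1$. Put
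\[
\tilde g^{-1}=g^{-1}+\omega^{-3/2}\chi\cos(\omega\varphi)\,h .
\]
Then (i) holds, and $\tilde g\to g$ in $C^1$ as $\omega\to\infty$. By the stability of global hyperbolicity \citep{geroch,bm}, there is a globally hyperbolic metric $\hat g$ whose cones are strictly wider than those of $g$. For large $\omega$ they are also wider than those of $\tilde g$, so $\tilde g$ is globally hyperbolic.

(ii) Fix an emitter and an event $x=\gamma(s)$ on it. We show that $\tilde J^+(x)=J^+(x)$. On $B$, the covector $d\tau$ is null and future-directed for $\tilde g$ as well as for $g$. Outside the support of $\chi$, the metrics agree. So $\tau$ never decreases along future $\tilde g$-causal curves, and (\ref{eq:level}) gives $\tilde J^+(x)\subset J^+(x)$.

Conversely, let $p\in J^+(x)$. The set $K=\tilde J^-(p)\cap J^+(x)$ contains $p$. It is closed and lies in a causal diamond of $\hat g$, so it is compact. Let $r$ minimize a time function of $\hat g$ on $K$.

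If $r\in B$, follow the $\tilde g$-gradient of $\tau$ to the past. This curve is $\tilde g$-null and $\tau$ is constant on it, so it stays in $K$. If $r\notin B$ and $r\ne x$, follow backwards a $g$-causal curve from $x$ to $r$. Near $r$ it is $\tilde g$-causal and stays in $K$. Both cases contradict minimality. Hence $r=x$, and $p\in\tilde J^+(x)$.

(iii) In dimension four, the integral
\[
\mathcal I(g)=\int_W|C_{abcd}C^{abcd}|\,dV_g
\]
of the Weyl tensor is a conformal invariant of $(W,g)$. It is finite, since $W$ has compact closure. With $Q=d\varphi\otimes d\varphi$, put
\[
T_{abcd}=Q_{ac}h_{bd}+Q_{bd}h_{ac}-Q_{ad}h_{bc}-Q_{bc}h_{ad}.
\]
Up to the sign convention, the Riemann tensor of $\tilde g$ is $\frac12\omega^{1/2}\chi\cos(\omega\varphi)\,T+O(1)$.

Let $T_{bd}=g^{ac}T_{abcd}$. Since $\xi$ is null, contraction at $p_0$ gives
\begin{gather*}
T_{abcd}T^{abcd}=4H^2,\qquad T_{bd}T^{bd}=2H^2,\\
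g^{bd}T_{bd}=-2H .
\end{gather*}
The square of the Weyl part of $T$ at $p_0$ is therefore
\[
4H^2-2\cdot2H^2+\tfrac13(2H)^2=\tfrac43H^2\ne0 .
\]
Near $p_0$ we have $d\varphi\ne0$, so the mean of $\cos^2(\omega\varphi)$ tends to $\frac12$. Thus $\mathcal I(\tilde g)$ grows at least linearly in $\omega$, and it exceeds $\mathcal I(g)$ for large $\omega$.
\end{proof}

The two metrics agree near the emitters. So the conclusion stands even if the satellites exchange their first-arrival readings and carry accelerometers and gradiometers, as in the autolocated systems discussed in \citep{source}.

The metrics $\tilde g$ are not required to satisfy any field equation. Whether fewer than nine emitters determine a metric known in advance to be a vacuum solution is not decided here. Nor have we estimated the error in the metric when only finitely many noisy readings are available.

\begin{thebibliography}{99}\small

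\bibitem{coll} B. Coll, Elements for a theory of relativistic coordinate systems: formal and physical aspects, in {\it Reference Frames and Gravitomagnetism}, World Scientific (2001).

\bibitem{rovelli} C. Rovelli, GPS observables in general relativity, Phys. Rev. D 65, 044017 (2002).

\bibitem{blag} M. Blagojevi\'c, J. Garecki, F. W. Hehl and Yu. N. Obukhov, Real null coframes in general relativity and GPS type coordinates, Phys. Rev. D 65, 044018 (2002).

\bibitem{pozo} B. Coll and J. M. Pozo, Relativistic positioning systems: the emission coordinates, arXiv:gr-qc/0606044.

\bibitem{source} J.-F. Pascual-S\'anchez, A. San Miguel and F. Vicente, Relativistic versus Newtonian frames: emission coordinates, arXiv:1001.1337.

\bibitem{classes} B. Coll and J. A. Morales, 199 causal classes of space-time frames, Int. J. Theor. Phys. 31, 1045 (1992).

\bibitem{bif} B. Coll, J. J. Ferrando and J. A. Morales-Lladosa, Positioning systems in Minkowski space-time: bifurcation problem and observational data, arXiv:1204.2241.

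\bibitem{bk} M. Boutin and G. Kemper, Global positioning: the uniqueness question and a new solution method, arXiv:2310.09261.

\bibitem{feng} J. C. Feng, F. Hejda and S. Carloni, Relativistic location algorithm in curved spacetime, arXiv:2201.01774.

\bibitem{taran} A. Tarantola, L. Klime\v s, J. M. Pozo and B. Coll, Gravimetry, relativity, and the global navigation satellite systems, arXiv:0905.3798.

\bibitem{klu} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212, 781 (2018); arXiv:1405.3386.

\bibitem{whitney} H. Whitney, Differentiable manifolds, Ann. of Math. 37, 645 (1936).

\bibitem{churilov} M. V. Churilov, Optical and ADM tomography from directed causal arrival times, arXiv:2611.14554.

\bibitem{oneill} B. O'Neill, {\it Semi-Riemannian Geometry}, Academic Press (1983).

\bibitem{warner} F. W. Warner, The conjugate locus of a Riemannian manifold, Amer. J. Math. 87, 575 (1965).

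\bibitem{hkm} S. W. Hawking, A. R. King and P. J. McCarthy, A new topology for curved space-time which incorporates the causal, differential, and conformal structures, J. Math. Phys. 17, 174 (1976).

\bibitem{malament} D. B. Malament, The class of continuous timelike curves determines the topology of spacetime, J. Math. Phys. 18, 1399 (1977).

\bibitem{brink} H. W. Brinkmann, Einstein spaces which are mapped conformally on each other, Math. Ann. 94, 119 (1925).

\bibitem{geroch} R. Geroch, Domain of dependence, J. Math. Phys. 11, 437 (1970).

\bibitem{bm} J. J. Benavides Navarro and E. Minguzzi, Global hyperbolicity is stable in the interval topology, J. Math. Phys. 52, 112504 (2011).

\end{thebibliography}
\end{document}
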